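\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bx}{{\bf x}}
\newcommand{\bH}{{\bf H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\title{Asymptotic values of biharmonic submanifolds in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020~{\em Mathematics Subject Classification.}~primary 58E20, secondary 53C43, 53A07}

\begin{document}

\begin{abstract}
An {\it asymptotic value} of an immersed submanifold $M^n$ in $\E^N$ is a limit of the position vector along a divergent path.
We prove that a biharmonic submanifold is minimal if it has no asymptotic value.
For $n \geq 3$, it is enough that its asymptotic values form a countable set, or a set of Hausdorff dimension less than $\min\{n-3,\ 3(n-2)/4\}$.
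This extends the theorem of Akutagawa and Maeta on proper immersions, with no assumption on curvature or volume growth.
The proof also works in Hilbert space.
There we show that completeness alone does not suffice, by constructing a complete bounded embedded biharmonic disc which is not minimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bx : M \rightarrow \E^N$ be an immersion of a connected $n$-manifold without boundary into a Euclidean space.
We write $g$ for the induced metric, $\Delta$ for its (non-positive) Laplacian and $\bH$ for the mean curvature vector field, so that
\begin{equation}\label{mean}
\Delta \bx = n \bH.
\end{equation}
The submanifold $M$ is called {\it biharmonic} when
\begin{equation}\label{bih}
\Delta \bH = 0.
\end{equation}
Minimal submanifolds satisfy (\ref{bih}), and Chen \cite{Chen} predicted that nothing else does.

\begin{conj}
Every biharmonic submanifold of $\E^N$ is minimal.
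\end{conj}

This is known for curves \cite{Dimi}.
Recent preprints prove it for
(a) hypersurfaces (\cite{FHY-1}, \cite{Wang-1}, and work of Abraham cited in \cite{FHY-1}),
(b) surfaces \cite{Wang-2},
(c) submanifolds with parallel normalized mean curvature vector \cite{FHY-2}.
In arbitrary dimension and codimension, even the following global version, posed by Akutagawa and Maeta \cite{AM}, is open.

\begin{conj}
Every {\rm complete} biharmonic submanifold of $\E^N$ is minimal.
\end{conj}

The main theorem of \cite{AM} gives minimality when $\bx$ is a proper map.
Maeta \cite{Maeta-1}, \cite{Maeta-2} and Luo \cite{Luo-2} extended it to other equations and ambient spaces, still for proper immersions.
For complete submanifolds which need not be proper, the known global results assume instead a curvature bound (cf.~\cite{AM}), an integral bound on $|\bH|$, or a bound on volume growth
(cf.~\cite{DDW}, \cite{Luo-1}, \cite{Maeta-3}, \cite{NU}).
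We weaken properness without any assumption of this kind.

A continuous path $\gamma : [0, \infty) \rightarrow M$ is {\it divergent} if it eventually leaves each compact subset of $M$.
If in addition $\bx(\gamma(t))$ tends to a point $a \in \E^N$ as $t \rightarrow \infty$, we call $\gamma$ an {\it asymptotic path} and $a$ an {\it asymptotic value}.
Let $\A$ be the set of all asymptotic values.
Let $\A_{\infty} \subset \A$ be the set of values of those asymptotic paths on which $|\bH|$ is unbounded.
A divergent path of finite length is asymptotic, so
$$
\bx\ \text{is proper}\quad \Longrightarrow\quad \A = \emptyset\quad \Longrightarrow\quad (M, g)\ \text{is complete}.
$$
Properness forbids the convergence of $\bx$ along divergent {\it sequences}, whereas $\A = \emptyset$ forbids it only along divergent {\it paths}.
For instance, a dense geodesic of a flat torus in $\E^4$ has $\A = \emptyset$, and so has every covering of a properly immersed submanifold.
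Below, $\mathcal{H}^s$ and $\dim_{\mathcal H}$ denote Hausdorff measure and dimension, and finite sets count as countable.
Put
$$
s_n := \min\Big\{ n - 3,\ \frac{3(n-2)}{4} \Big\}.
$$

\begin{thm}\label{Main}
A biharmonic immersed submanifold $M^n$ in $\E^N$ is minimal in each of the following cases:
\begin{enumerate}
\item[(i)] $\A = \emptyset$.
\item[(ii)] $n \geq 3$, $\mathcal{H}^{n-2}(\A) = 0$, and either $\A_{\infty}$ is countable or $\dim_{\mathcal H} \A_{\infty} < s_n$.
\end{enumerate}
\end{thm}

Case (i) contains the theorem of \cite{AM}.
In case (ii), $M$ may be incomplete and $\A$ may be dense in $\E^N$.
In particular, for $n \geq 3$, a biharmonic submanifold which is properly immersed in $\E^N \setminus \Sigma$ is minimal whenever the closed set $\Sigma$ is countable or has dimension less than $s_n$.
If $|\bH|$ is bounded, then $\mathcal{H}^{n-2}(\Sigma) = 0$ is enough.

Of the equation (\ref{bih}), the proof uses only the consequence
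\begin{equation}\label{super}
\langle \Delta \bH, \bH \rangle \geq 0,
\end{equation}
which is the case $\varepsilon = 1$ of Wheeler's $\varepsilon$-superbiharmonicity \cite{Wheeler}.
Among submanifolds satisfying (\ref{super}), the exponent $n-2$ in (ii) is optimal for all $n \geq 3$, and $s_n$ is optimal for $3 \leq n \leq 6$ (Proposition~\ref{sharp}).
We do not know the optimal value for $n \geq 7$.

We do not settle Conjecture~2.
However, Theorem~\ref{Main} and its proof remain valid when $\E^N$ is replaced by a real Hilbert space, and in that setting the conjecture is false.

\begin{thm}\label{Hilbert}
There is a bounded real analytic embedding of the open disc into $\ell^2$ which is {\rm complete} and biharmonic, and whose mean curvature vector vanishes nowhere.
\end{thm}

Products with $\E^{n-2}$ give complete non-minimal examples in all dimensions $n \geq 2$.
Hence a proof of Conjecture~2 has to use the finiteness of $N$.

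The method for Theorem~\ref{Main} is as follows.
As in \cite{AM}, we compare $|\bH|$ with functions of the extrinsic distance, in the manner of Keller \cite{Keller} and Osserman \cite{Osserman}.
Without properness, the maximum point used in \cite{AM} need not exist.
We use instead a class of comparison functions which can be added to one another.
Adding them one at a time, we confine the failure of the comparison to nested domains whose images shrink to a point, and this produces an asymptotic path.
The construction borrows from Iversen's theorem on asymptotic values \cite{Iversen} and from the variational principle of Borwein and Preiss \cite{BP}.
For (ii), we start with a sum of comparison functions attached to a covering of $\A$.
Sums over coverings of a limit set were used for a spectral problem by Bessa, Jorge and Mari \cite{BJM}.
The number $n-3$ is the critical dimension of removable sets for $\Delta u = u^3$ in $\mathbb{R}^n$, by the work of Baras and Pierre \cite{BarasPierre}.

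In Section~2 we construct the comparison functions.
In Section~3 we prove Theorem~\ref{Main}.
Section~4 gives the examples, including the proof of Theorem~\ref{Hilbert}.

\section{\bf Preliminaries}

In Sections~2 and~3, $M$ is an immersed submanifold satisfying (\ref{super}), and
$$
u := |\bH|.
$$
We denote by $h$, $A$ and $\nabla^{\perp}$ the second fundamental form, the Weingarten map and the normal connection.
A function $V$ on $\E^N$ is also regarded as the function $V \circ \bx$ on $M$, and $\nabla$ and $\Delta$ always act on $M$.

The first lemma is a form of \cite[Lemma~2.1]{AM} which also allows exponents below $2$.

\begin{lemm}\label{sub}
For every $q \geq 1$, we have $\Delta u^q \geq q n\, u^{q+2}$ on $\{ u > 0 \}$.
\end{lemm}

\begin{proof}
The differential of $\bH$ has tangential part $-A_{\bH}$ and normal part $\nabla^{\perp}\bH$.
Since ${\rm trace}\, A_{\bH} = n u^2$ and $|\nabla^{\perp} \bH| \geq |\nabla u|$, the inequality (\ref{super}) gives
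$$
u \Delta u + |\nabla u|^2 = \tfrac{1}{2} \Delta u^2 \geq |A_{\bH}|^2 + |\nabla^{\perp} \bH|^2 \geq n u^4 + |\nabla u|^2.
$$
Thus $\Delta u \geq n u^3$, and $\Delta u^q \geq q u^{q-1} \Delta u \geq q n\, u^{q+2}$.
\end{proof}

Fix a center $a \in \E^N$, and put $X := \bx - a$ and $r := |X|$.
Let $X^{\top}$ and $X^{\perp}$ be the tangential and normal parts of $X$.
By (\ref{mean}),
\begin{equation}\label{r2}
\nabla r^2 = 2 X^{\top}, \qquad \Delta r^2 = 2n \big( 1 + \langle \bH, X^{\perp} \rangle \big) \leq 2n (1 + u r).
\end{equation}
For $n \geq 3$ and $r > 0$, it follows that
\begin{equation}\label{log}
|\nabla \log r| \leq \frac{1}{r}, \qquad |\Delta \log r| \leq \frac{n}{r^2} + \frac{n u}{r},
\end{equation}
and, by completing the square,
\begin{equation}\label{Green}
\frac{\Delta r^{2-n}}{r^{2-n}}
= - n(n-2) \Big( \frac{|X^{\perp}|^2}{r^4} + \frac{\langle \bH, X^{\perp} \rangle}{r^2} \Big)
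\leq \frac{n(n-2)}{4}\, u^2.
\end{equation}

Let $q \geq 1$.
By a {\it $q$-barrier} we mean a continuous function $V : \E^N \rightarrow (0, \infty]$, smooth where it is finite, such that
\begin{equation}\label{barrier}
\Delta V \leq q n\, u^2\, V \quad \text{at every point of $M$ where } V < u^q.
\end{equation}

\begin{lemm}\label{local}
For every center $a$, the following functions are $q$-barriers.
\begin{enumerate}
\item[(a)] $V = \big( K \rho / (\rho^2 - r^2) \big)^q$ for $r < \rho$ and $V = \infty$ for $r \geq \rho$.
Here $\rho > 0$ is arbitrary, and $K = K(n, q)$ is a large constant.
\item[(b)] $V = c + \eta r^2$, where $c > 0$ and $0 < 3 \eta \leq c^{1 + 2/q}$.
\end{enumerate}
\end{lemm}

\begin{proof}
We compute at a point where $V < u^q$.

(a) Put $\beta := \rho / (\rho^2 - r^2)$.
Then $\beta < u/K$ and $1/(\rho^2 - r^2) \leq \beta^2$.
By (\ref{r2}),
$$
\frac{\Delta V}{V} = \frac{q\, \Delta r^2}{\rho^2 - r^2} + \frac{q(q+1) |\nabla r^2|^2}{(\rho^2 - r^2)^2}
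\leq 2qn (\beta^2 + u \beta) + 4q(q+1) \beta^2.
$$
This is at most $q n u^2$ if $K$ is large.

(b) Here $3\eta \leq c u^2$, and therefore
$$
\Delta V \leq 2n\eta (1 + ur) \leq 3n\eta + n \eta u^2 r^2 \leq n u^2 V \leq qn u^2 V. \qedhere
$$
\end{proof}

We also need barriers which are infinite on a small ball and small away from it.
For these we take
\begin{equation}\label{range}
q = n - 2 - s, \quad \text{where either}\quad n \geq 4,\ 0 < s < s_n \quad \text{or}\quad n = 3,\ s = 0.
\end{equation}
In both cases $q \geq 1$ and $q > (n-2)/4$.
By (\ref{Green}), every positive multiple of $r^{2-n}$ is then a $q$-barrier.
For $t > 0$, define the decreasing function
$$
\phi(t) :=
\begin{cases}
\ (1 - e^{-2st})^{-q} & \text{if } n \geq 4, \\
\ t^{-1} + t^{-1/2} & \text{if } n = 3.
\end{cases}
$$

\begin{lemm}\label{ball}
Assume {\rm (\ref{range})}.
There is $L = L(n, s) > 0$ such that, for all $a \in \E^N$ and $\varepsilon > 0$, the function
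$$
V_{a, \varepsilon} := L^q \varepsilon^s\, r^{2-n}\, \phi\big( \log (r/\varepsilon) \big) \quad (r > \varepsilon),
\qquad V_{a, \varepsilon} := \infty \quad (r \leq \varepsilon)
$$
is a $q$-barrier.
\end{lemm}

\begin{proof}
Put $t := \log(r/\varepsilon)$ and $\omega := (e^{-st} \phi(t))^{1/q}$, so that $V := V_{a, \varepsilon} = (L \omega / r)^q$.
We claim that, for some $C = C(n, s)$,
\begin{equation}\label{phi}
\frac{|\phi'|}{\phi} \leq C \min\{ \omega, \omega^2 \}, \qquad \frac{|\phi''|}{\phi} \leq C \omega^2.
\end{equation}
If $n \geq 4$, put $\sigma := e^{-st} \in (0, 1)$.
Then (\ref{phi}) follows from
$$
\omega \geq \frac{\sigma}{1 - \sigma^2}, \qquad
\frac{\phi'}{\phi} = - \frac{2qs\, \sigma^2}{1 - \sigma^2}, \qquad
\Big( \frac{\phi'}{\phi} \Big)' = \frac{4qs^2 \sigma^2}{(1 - \sigma^2)^2}.
$$
If $n = 3$, then $\omega = \phi$, and (\ref{phi}) follows from $|\phi'| \leq \phi/t$, $|\phi''| \leq 2\phi/t^2$ and $1/t \leq \min\{ \omega, \omega^2 \}$.

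By (\ref{log}), (\ref{Green}) and (\ref{phi}), there is $C' = C'(n, s)$ such that
\begin{align*}
\frac{\Delta V}{V}
& = \frac{\Delta r^{2-n}}{r^{2-n}} + \frac{\phi'}{\phi} \big( \Delta t - 2(n-2) |\nabla t|^2 \big) + \frac{\phi''}{\phi} |\nabla t|^2 \\
& \leq \frac{n(n-2)}{4}\, u^2 + C' \Big( \frac{\omega^2}{r^2} + \frac{u \omega}{r} \Big).
\end{align*}
Where $V < u^q$, we have $\omega / r < u / L$.
Since $q > (n-2)/4$, the inequality (\ref{barrier}) holds once $L$ is large.
\end{proof}

\section{\bf Proof of Main Theorem}

The next proposition takes the place of the maximum principle.
A {\it sum of $q$-barriers} means a pointwise sum of a nonempty finite or countable family of them.
Such a sum is lower semicontinuous, with values in $(0, \infty]$.

\begin{prop}\label{path}
Let $q \geq 1$, and let $U$ be a sum of $q$-barriers.
If $u^q > U$ at some point of $M$, then there is an asymptotic path $\gamma$ such that $u^q > U$ at $\gamma(j)$ for all integers $j \geq 0$.
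\end{prop}

\begin{proof}
Let $\Omega \subset M$ be a connected open set and $W$ a sum of $q$-barriers.
Call the pair $(\Omega, W)$ {\it admissible} if the function $f := u^q - W$ is positive somewhere in $\Omega$ and satisfies $f \leq 0$ on the boundary $\partial \Omega$ of $\Omega$ in $M$.
By hypothesis, $(M, U)$ is admissible.

\smallskip
{\it Step 1. If $(\Omega, W)$ is admissible, then $\overline{\Omega}$ is not compact.}

Suppose that it is compact, and take $p \in \Omega$ with $\delta := f(p) > 0$.
Let $W_k$ be the partial sums of $W$.
The functions $f_k := u^q - W_k$ are continuous with values in $[-\infty, \infty)$, and they decrease to $f$.
The compact sets $\partial \Omega \cap \{ f_k \geq \delta \}$ decrease and have empty intersection, so one of them is empty.
Fix such a $k$.
Since $f_k(p) \geq \delta$, the maximum of $f_k$ on $\overline{\Omega}$ is positive and is attained in $\Omega$.
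At a maximum point each summand of $W_k$ is less than $u^q$, and $f_k$ is smooth nearby.
There Lemma~\ref{sub} and (\ref{barrier}) give
$$
0 \geq \Delta f_k \geq q n\, u^2 f_k > 0,
$$
which is absurd.

\smallskip
{\it Step 2. Let $(\Omega, W)$ be admissible and $\rho > 0$.
Then there is an admissible pair $(\Omega', W')$ such that $\Omega' \subset \Omega$, $W' \geq W$, and $\bx(\Omega')$ lies in a ball of radius $\rho$.}

Put $m := \sup_{\Omega} f \in (0, \infty]$.
We first find $p \in \Omega$ and a $q$-barrier $V$ with center $a = \bx(p)$ such that
\begin{equation}\label{step}
f > V \ \text{at } p, \qquad f \leq V \ \text{on } \Omega \cap \{ r \geq \rho \}.
\end{equation}
If $m = \infty$, choose $p$ with $f(p) > (K/\rho)^q$, and take $V$ from Lemma~\ref{local}(a).
If $m < \infty$, put
$$
\eta := \tfrac{1}{3} (m/2)^{1 + 2/q}, \qquad c := \max\{ m/2,\ m - \eta \rho^2 \} < m.
$$
Choose $p$ with $f(p) > c$, and take $V = c + \eta r^2$ from Lemma~\ref{local}(b).
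Then $V \geq m$ for $r \geq \rho$.
So (\ref{step}) holds in both cases.

Let $\Omega'$ be the component of $\Omega \cap \{ r < \rho \}$ containing $p$, and let $W' := W + V$.
Each point of $\partial \Omega'$ lies in $\partial \Omega$ or in $\Omega \cap \{ r = \rho \}$.
Hence $f - V \leq 0$ on $\partial \Omega'$, and $(\Omega', W')$ is admissible.

\smallskip
{\it Step 3. Construction of the path.}

Starting from $(\Omega_0, W_0) := (M, U)$, Step~2 gives admissible pairs $(\Omega_j, W_j)$ with
$$
\Omega_{j+1} \subset \Omega_j, \qquad W_j \geq U, \qquad {\rm diam}\, \bx(\Omega_j) \rightarrow 0.
$$
Choose $p_j \in \Omega_j$ at which $u^q > W_j$.
Let $\gamma|_{[j, j+1]}$ be a path in $\Omega_j$ from $p_j$ to $p_{j+1}$.
Then $\gamma([j, \infty)) \subset \Omega_j$.
Therefore $\bx(\gamma(t))$ converges to a point $a$, which lies in the closure of every $\bx(\Omega_j)$.

Suppose that $\gamma$ is not divergent.
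Then $\gamma(t_k) \rightarrow p_* \in M$ for some sequence $t_k \rightarrow \infty$, and $\bx(p_*) = a$.
Take a relatively compact open neighborhood $O$ of $p_*$ such that $\bx$ is injective on $\overline{O}$.
The compact set $\bx(\partial O)$ does not contain $a$.
So, for large $j$, the connected set $\Omega_j$ meets $O$ and misses $\partial O$.
Thus $\Omega_j \subset O$, contrary to Step~1.
Hence $\gamma$ is an asymptotic path with the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Suppose that the open set $\{ u > 0 \}$ is not empty.
Take a point $p$ in it, and a barrier as in Lemma~\ref{local}(b) with $q = 1$, $a = \bx(p)$ and $c < u(p)$.
Proposition~\ref{path} shows that $\A \neq \emptyset$.
This settles case (i).

Now assume (ii).
Fix $s$ and $q$ as in (\ref{range}).
If $n \geq 4$, we choose $s$ so that $\mathcal{H}^s(\A_{\infty}) = 0$.
If $n = 3$, then $s_3 = 0$, and the hypothesis says that $\A_{\infty}$ is countable.
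The image of $\{ u > 0 \}$ has positive $\mathcal{H}^n$-measure, so there is $p_0 \in M$ with
$$
\delta := \tfrac{1}{2}\, u(p_0)^q > 0, \qquad b := \bx(p_0) \notin \A.
$$
Put $Z_k := \{ a \in \E^N \mid |a - b| \geq 1/k \}$ for $k \geq 1$.
These sets increase, and their union contains $\A$.

Since $\mathcal{H}^{n-2}(\A) = 0$, we can cover $\A \cap Z_k$ by countably many open balls, with centers $a_{ki} \in Z_k$ and radii $\varepsilon_{ki}$, such that $k^{n-2} \sum_i \varepsilon_{ki}^{n-2} < 2^{-k} \delta$.
Define a sum of $q$-barriers by
$$
U_1(a) := \sum_{k, i} \varepsilon_{ki}^{n-2}\, |a - a_{ki}|^{2-n}.
$$
For each $k$, the sum over $i$ is at least $1$ on $\A \cap Z_k$.
Hence
\begin{equation}\label{U1}
U_1(b) < \delta, \qquad U_1 = \infty \ \text{on } \A.
\end{equation}

Next we construct a sum $U_2$ of $q$-barriers such that
\begin{equation}\label{U2}
U_2(b) < \delta, \qquad U_2 = \infty \ \text{on an open set containing } \A_{\infty}.
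\end{equation}
(If $\A_\infty = \emptyset$, put $U_2 := 0$.)
Let $n \geq 4$.
For $a \in Z_k$ and $\varepsilon \leq 1/(ek)$, we have
$$
V_{a, \varepsilon}(b) \leq L^q \phi(1)\, k^{n-2} \varepsilon^s.
$$
Since $\mathcal{H}^s(\A_{\infty}) = 0$, we can thus cover $\A_{\infty} \cap Z_k$ by countably many open balls centered in $Z_k$ whose barriers $V_{a, \varepsilon}$ have total value less than $2^{-k} \delta$ at $b$.
Let $U_2$ be the sum of these barriers over all $k$.
For $n = 3$, enumerate $\A_{\infty}$ as $a_1, a_2, \dots$.
Since $\phi(t) \rightarrow 0$ as $t \rightarrow \infty$, there are $\varepsilon_i > 0$ with $V_{a_i, \varepsilon_i}(b) < 2^{-i} \delta$, and we put $U_2 := \sum_i V_{a_i, \varepsilon_i}$.
In both cases (\ref{U2}) holds.

We now have $u^q > U_1 + U_2$ at $p_0$.
Proposition~\ref{path} gives an asymptotic path $\gamma$, with some value $a \in \A$, such that
\begin{equation}\label{final}
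u(\gamma(j))^q > U_1(\bx(\gamma(j))) + U_2(\bx(\gamma(j))) \quad \text{for all } j.
\end{equation}
By (\ref{U1}) and lower semicontinuity, $U_1(\bx(\gamma(j))) \rightarrow \infty$.
So $u$ is unbounded on $\gamma$, and $a \in \A_{\infty}$.
By (\ref{U2}), the right-hand side of (\ref{final}) is then infinite for large $j$.
This contradiction proves that $\bH = 0$ on $M$.
\end{proof}

No compactness in the ambient space was used in Sections~2 and~3.
The proof therefore applies without change to immersions into a real Hilbert space.

\section{\bf Examples}

We first test the exponents in Theorem~\ref{Main} against the inequality (\ref{super}).
The hypersurfaces below satisfy it strictly, so they are not biharmonic.

\begin{prop}\label{sharp}
Let $n \geq 3$ and $0 < d < 2$.
There is a connected hypersurface in $\E^{n+1}$ with $\langle \Delta \bH, \bH \rangle > 0$ everywhere and $\dim_{\mathcal H} \A = n - 3 + d$.
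If $d > 1$, it can be chosen with $|\bH|$ bounded, so that $\A_{\infty} = \emptyset$.
\end{prop}

\begin{proof}
By taking products with $\E^{n-3}$, we may assume that $n = 3$.
Let $E$ be a compact subset of a plane in $\mathbb{R}^3$ with $\dim_{\mathcal H} E = d$.
Fix $\delta \in (0, d)$ if $d \leq 1$, and $\delta \in (0, d-1)$ if $d > 1$.
For a probability measure $\mu$ on $E$, put
$$
I_j(y) := \int_E |y - \xi|^{-j-\delta}\, d\mu(\xi).
$$
By Frostman's lemma \cite[Chapter~8]{Mattila}, we can choose $\mu$ so that $I_0$ is bounded on $\mathbb{R}^3$, and so that $I_1$ is also bounded if $d > 1$.
H\"older's inequality gives $I_1 I_2 \leq I_0 I_3$ and $I_1^3 \leq I_0^2 I_3$.

Let $M$ be the graph of $w := \varepsilon I_{-1}$ over $\mathbb{R}^3 \setminus E$, where $0 < \varepsilon < 1$.
Write $D$ and $\Delta_0$ for the flat derivative and Laplacian.
On $\mathbb{R}^3 \setminus E$ we have
$$
|D^k w| \leq C \varepsilon I_{k-1} \quad (1 \leq k \leq 4), \qquad
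\Delta_0 w = \kappa_1 \varepsilon I_1, \qquad \Delta_0^2 w = \kappa_2 \varepsilon I_3,
$$
with $\kappa_1 = (1-\delta)(2-\delta) > 0$ and $\kappa_2 = \delta(1+\delta)\kappa_1 > 0$.
The scalar mean curvature $H$ is given by $3H = {\rm div}_0 \big( Dw / \sqrt{1 + |Dw|^2} \big)$.
Therefore
\begin{align*}
3H & = \Delta_0 w + O\big( |Dw|^2 |D^2 w| \big) = \big( \kappa_1 \varepsilon + O(\varepsilon^3) \big) I_1, \\
3 (\Delta H - |h|^2 H) & = \Delta_0^2 w + O\big( |Dw|^2 |D^4 w| + |Dw| |D^2 w| |D^3 w| + |D^2 w|^3 \big) \\
& = \big( \kappa_2 \varepsilon + O(\varepsilon^3) \big) I_3,
\end{align*}
uniformly on $\mathbb{R}^3 \setminus E$.
For small $\varepsilon$, we get $\langle \Delta \bH, \bH \rangle = H (\Delta H - |h|^2 H) > 0$, and $H$ is bounded if $d > 1$.
Finally, $w$ is Lipschitz on $\mathbb{R}^3$ and $\A$ is the graph of $w|_E$, so $\dim_{\mathcal H} \A = d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Hilbert}]
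We regard the complex sequence space $\ell^2 \oplus \ell^2$ as a real Hilbert space.
Put
$$
a_k := \frac{1}{(k+2) \log^2 (k+2)} \qquad (k \geq 0).
$$
This sequence is decreasing and summable, and $a_{\lceil m/2 \rceil} / a_m$ is bounded.
Writing $*$ for convolution, we have $(a * a)_m \leq 2 a_{\lceil m/2 \rceil} \sum_k a_k$.
So there is $C_0 > 0$ such that
\begin{equation}\label{conv}
(a * a)_m \leq C_0\, a_m, \qquad (a * a * a)_m \leq C_0^2\, a_m \qquad (m \geq 0).
\end{equation}
On the disc $\{ |z| < 1 \}$, put $t := |z|^2$ and
$$
P(t) := \sum_{j \geq 1} j a_j t^j, \qquad \lambda := P'(t) = \sum_{j \geq 1} j^2 a_j t^{j-1}, \qquad g := \lambda\, |dz|^2.
$$
For $t$ near $1$, the terms with $1 \leq j(1-t) \leq 2$ show that
$$
\lambda \geq \frac{c}{(1-t)^2 \log^2 (1-t)}
$$
with a constant $c > 0$.
Thus $\int_0^1 \sqrt{\lambda}\, d|z| = \infty$, and $g$ is complete.
Its Laplacian is $\Delta = 4 \lambda^{-1} \partial_z \partial_{\bar z}$.

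Define numbers $c_m$ by $c_0 := 0$ and
\begin{equation}\label{cm}
m\, a_m c_m := \sum_{j=1}^m \Big( j + \frac{j^2}{m} \Big) a_j a_{m-j} \qquad (m \geq 1).
\end{equation}
By (\ref{conv}), $0 \leq c_m \leq 2 C_0$.
Define $F = (F_k)_{k \geq 0}$ and $Y = (Y_k)_{k \geq 0}$ by
$$
F_k := \sqrt{a_k}\, z^k, \qquad Y_k := F_k \cdot \Big( \sum_{j \geq 1} \frac{j}{j+k}\, a_j t^j - c_k \Big).
$$
If $\bar z$ is replaced by an independent variable, these series converge uniformly in $\ell^2$ on the unit bidisc.
So $F$ and $Y$ are bounded real analytic maps into $\ell^2$, and they may be differentiated termwise.
Put
$$
P_k := P - k c_k, \qquad Q_k := \sum_{j \geq 1} \frac{j^2}{j+k}\, a_j t^j.
$$
Then
\begin{equation}\label{dY}
z\, \partial_z Y_k = P_k F_k, \qquad \bar z\, \partial_{\bar z} Y_k = Q_k F_k, \qquad \partial_z \partial_{\bar z} Y_k = \lambda F_k.
\end{equation}

The definition (\ref{cm}) says exactly that $\sum_k a_k t^k (P_k + Q_k) = 0$.
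Since $P_k' = \lambda$ and $(t^k Q_k)' = \lambda t^k$, the function $\Psi(t) := \sum_k a_k t^k P_k Q_k$ satisfies
$$
\Psi' = \lambda \sum_k a_k t^k (P_k + Q_k) = 0, \qquad \Psi(0) = 0.
$$
Hence $\Psi = 0$.
By (\ref{dY}), the pullback of the metric of $\ell^2$ under $Y$ is
$$
\frac{1}{t} \sum_k a_k t^k (P_k^2 + Q_k^2)\, |dz|^2 + 2 \Psi\, {\rm Re}\, \frac{dz^2}{z^2}
= \sum_{m \geq 1} \mu_m t^{m-1}\, |dz|^2,
$$
where $\mu_m$ is the coefficient of $t^m$ in $\sum_k a_k t^k (P_k^2 + Q_k^2)$, a series without constant term.
Expanding the squares and using (\ref{conv}), we obtain
$$
|\mu_m| \leq m^2 \big( 2 (a * a * a)_m + 4 C_0 (a * a)_m + 4 C_0^2 a_m \big) \leq 10\, C_0^2\, m^2 a_m.
$$

Put $\varepsilon := 1/(4 C_0)$ and $b_m := a_m - \varepsilon^2 \mu_m / m^2$ for $m \geq 1$, so that $0 < b_m < 2 a_m$.
Define
$$
G := \big( \sqrt{b_m}\, z^m \big)_{m \geq 1}, \qquad \bx := (\varepsilon Y,\ G).
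$$
The map $\bx$ is bounded and real analytic.
It is an embedding, because one of its coordinates is $\sqrt{b_1}\, z$.
Its induced metric is
$$
\sum_{m \geq 1} (\varepsilon^2 \mu_m + m^2 b_m)\, t^{m-1}\, |dz|^2 = g,
$$
which is complete.
Since $F$ and $G$ are holomorphic, (\ref{dY}) gives
$$
\bH = \tfrac{1}{2} \Delta \bx = (2 \varepsilon F,\ 0), \qquad \Delta \bH = 0, \qquad |\bH| \geq 2 \varepsilon \sqrt{a_0} > 0.
$$
This proves the theorem.
\end{proof}

\end{document}
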